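# A short proof of the Benea–Bernicot sparse domination theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benea and Bernicot proved that an operator dominated by a dyadic form whose coefficients satisfy a size condition has a sparse bound with $L^1$ averages. We give a short proof based on the maximal theorem. It uses no stopping tree, John–Nirenberg inequality, Calderón–Zygmund decomposition or enlargement of sparse families. The same two lemmas give their square-function version of the theorem. We also give a direct proof of their application to the Leray projector, with no square function estimates.

## 1. Introduction

### Notation

Cubes in $\mathbb R^n$ are half-open, with sides parallel to the axes. Let $\mathcal D$ be the standard dyadic grid, and let $\mathbb D$ be the union of the $2^n$ grids
$$\{2^{-k}([0,1)^n+m+(-1)^k\tau):k\in\mathbb Z,\ m\in\mathbb Z^n\},\qquad \tau\in\{0,\tfrac13\}^n .$$
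Every cube $Q$ lies in a cube of $\mathbb D$ of side at most $6\ell(Q)$; see [L1]. Fix $N>2n$ and put
$$\langle f\rangle_Q=\frac1{|Q|}\int_Q|f|,\qquad \chi_Q(y)=\Big(1+\frac{d(y,Q)}{\ell(Q)}\Big)^{-1},\qquad [f]_Q=\frac1{|Q|}\int|f|\,\chi_Q^N .$$
With suprema over all cubes, put
$$Mf=\sup_Q\,\langle f\rangle_Q\mathbf 1_Q,\qquad M(f,g)=\sup_Q\,\langle f\rangle_Q\langle g\rangle_Q\mathbf 1_Q .$$

A weight is a locally integrable $w\ge0$ with $w(Q)=\int_Qw>0$ for every cube. A family $\mathcal S$ is *$w$-sparse* if there are disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $w(E_Q)\ge w(Q)/2$. When $w=1$ we say *sparse*. Let
$$M_wf=\sup_{Q\in\mathbb D}\frac{\mathbf 1_Q}{w(Q)}\int_Q|f|w .$$
The maximal theorem says that $M$ (for $dx$) and $M_w$ (for $w\,dx$) are of weak type $(1,1)$ and bounded on $L^r$ for $r>1$. The constants depend only on $n$ and $r$.

### The theorems

Statements and numbering from [BB] refer to its arXiv version. The main theorem is the following.

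**Theorem A** ([BB, Theorem 12]). *Let $T$ be a bounded linear operator on $L^2(\mathbb R^n)$. Suppose there are numbers $a_I(f),b_I(g)\ge0$ such that*
$$|\langle Tf,g\rangle|\lesssim\sum_{I\in\mathcal D}a_I(f)\,b_I(g)\qquad(f,g\in L^2).$$
*Suppose that, for every $Q\in\mathcal D$ and every finite family $\mathcal J$ of dyadic subcubes of $Q$,*
$$\sum_{I\in\mathcal J}a_I(f)^2\lesssim|Q|\max_{I\in\mathcal J\cup\{Q\}}[f]_I^2,\tag{S}$$
*and likewise for $b$. Then:*

1. *For all $f,g\in L^2$ there is a sparse $\mathcal S\subset\mathbb D$ with*
$$|\langle Tf,g\rangle|\lesssim\sum_{Q\in\mathcal S}\langle f\rangle_Q\langle g\rangle_Q|Q| .$$
2. *$T$ and $T^*$ are of weak type $(1,1)$.*
3. *For $1<p<\infty$ and $w\in A_p$, their norms on $L^p(w)$ are $\lesssim[w]_{A_p}^{\max\{1,1/(p-1)\}}$.*

Condition (S) is the size condition as [BB] use it in the proof of their Proposition 13. Their displayed hypothesis omits the family $\mathcal J$. Section 6 shows that the theorem is false if this omission is read literally. They also assume an $L^2$ energy condition, which we do not need, and take $N$ "large enough".

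For a finite family $\mathcal F\subset\mathcal D$, numbers $a_I\ge0$ and a weight $w$, write
$$S_Q^wa=\Big(\sum_{I\in\mathcal F,\ I\subset Q}\frac{a_I^2}{w(I)}\mathbf 1_I\Big)^{1/2},\qquad \langle h\rangle_{p,Q,w}=\Big(\frac1{w(Q)}\int_Q|h|^pw\Big)^{1/p}.$$
We omit $w$ when $w=1$.

**Theorem B** ([BB, Theorem 15] when $w=1$). *Let $0<p,q<\infty$. For any $\mathcal F$, $w$ and $a_I,b_I\ge0$, there is a $w$-sparse $\mathcal S\subset\mathcal F$ with*
$$\sum_{I\in\mathcal F}a_Ib_I\le C_n4^{1/p+1/q}\sum_{Q\in\mathcal S}\langle S^w_Qa\rangle_{p,Q,w}\,\langle S^w_Qb\rangle_{q,Q,w}\,w(Q).$$

The application in the title of [BB] is the following.

**Theorem C** ([BB, Proposition 22]). *Let $L=-\operatorname{div}A\nabla$, where $A$ is a bounded measurable complex matrix with $\operatorname{Re}\langle A\xi,\xi\rangle\gtrsim|\xi|^2$ on $\mathbb C^n$. Suppose that the kernel of $e^{-tL}$ satisfies*
$$|K_t(x,y)|+\sqrt t\,|\nabla_{x,y}K_t(x,y)|\lesssim t^{-n/2}e^{-c|x-y|^2/t}.\tag{G}$$
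*Then the Leray projector $\pi_L=A\nabla L^{-1}\operatorname{div}$ satisfies conclusions 1–3 of Theorem A.*

### Previous proofs

The proof of Theorem A in [BB] builds a stopping tree generation by generation and obtains a sparse bound with the tailed averages $[f]_Q[g]_Q$. It removes the tails by an enlargement theorem of Lerner and Nazarov [LN, §§12–13], which needs a second stopping construction. The weak type bound uses a Calderón–Zygmund decomposition.

Theorem B is proved there with the John–Nirenberg inequality and another stopping tree. Theorem C is reduced to Theorem A through a conical square function, a good-$\lambda$ inequality and John–Nirenberg.

Related forms are treated by recursive arguments in [LM, BM, DGW]. The shortest general route I know is the principle of Lerner, Lorist and Ombrosi [LLO, Theorem 3.2], applied to $\sum_{I\subset Q}a_Ib_I\mathbf 1_I/|I|$. It avoids John–Nirenberg and even gives a pointwise bound. Its proof is a recursion with a Calderón–Zygmund decomposition at each stage. For Theorem A it still needs Step 2 of Section 3 as input, and it leaves the tails.

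The same principle underlies Lerner's recent improvement [L2] of a separate result of [BB], on operators with $T(1)=0$. We do not treat that result.

### What is new

The contribution is the proofs. For Theorem A we prove directly, without constructing a sparse family, that
$$|\langle Tf,g\rangle|\lesssim\int M(f,g).\tag{$*$}$$
One exchange of sum and integral replaces the stopping tree. It leaves a *supremum* over cubes instead of a sum, so a pointwise inequality removes the tails. The sparse family is chosen at the end, in one pass through a sorted list. For Theorem C we prove $(*)$ from an interior gradient estimate and the Hahn–Banach theorem.

The ingredients have known sources, and we prove each in the form we use.

- Lemma 1 is the device from the duality arguments of Fefferman–Stein [FS] and Coifman–Meyer–Stein [CMS], in the discrete form of Frazier–Jawerth [FJ].
- Lemma 2 is the Córdoba–Fefferman selection [CF], recently used for sparse bounds on maximal functions in [CLR].
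- The equivalence of $(*)$ with a sparse bound appears in [CDO].
- The weighted computation is that of [CMP, Mo].

## 2. Two lemmas

In this section $w$ is any weight, and the numbers $\lambda_Q$ are nonnegative.

**Lemma 1.** *Let $\mathcal F\subset\mathcal D$ be finite. Suppose that for each $Q\in\mathcal F$ the set*
$$G_Q=\{x\in Q:\ S_Q^wa(x)\,S_Q^wb(x)\le\lambda_Q\}$$
*satisfies $w(G_Q)\ge w(Q)/2$. Then*
$$\sum_{I\in\mathcal F}a_Ib_I\le2\int\Big(\max_{Q\in\mathcal F}\lambda_Q\mathbf 1_Q\Big)w .$$

*Proof.* By hypothesis,
$$\sum_{I\in\mathcal F}a_Ib_I\le2\int\Big(\sum_{I\in\mathcal F}\frac{a_Ib_I}{w(I)}\mathbf 1_{G_I}(x)\Big)w(x)\,dx .$$
Fix $x$ where the inner sum is nonzero, and let $Q$ be the largest cube with $x\in G_Q$. Every cube contributing at $x$ contains $x$ and lies in $Q$. By Cauchy–Schwarz, the inner sum is at most $S_Q^wa(x)S_Q^wb(x)\le\lambda_Q$. ∎

**Lemma 2.** *Every finite $\mathcal F\subset\mathbb D$ has a $w$-sparse subfamily $\mathcal S$ with*
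$$\int\Big(\max_{Q\in\mathcal F}\lambda_Q\mathbf 1_Q\Big)w\le C_n\sum_{Q\in\mathcal S}\lambda_Q\,w(Q).$$

*Proof.* List the cubes in order of decreasing $\lambda_Q$. Keep $Q$ if the part $E_Q$ of $Q$ not covered by previously kept cubes has $w(E_Q)\ge w(Q)/2$. The kept cubes form a $w$-sparse family $\mathcal S$.

Let $U_t$ be the union of the kept cubes with $\lambda_Q>t$. Every $Q\in\mathcal F$ with $\lambda_Q>t$, kept or not, has more than half of its $w$-measure in $U_t$. Hence
$$w\{\max_Q\lambda_Q\mathbf 1_Q>t\}\le w\{M_w\mathbf 1_{U_t}>\tfrac12\}\le C_n\sum_{Q\in\mathcal S,\ \lambda_Q>t}w(Q).$$
Integrate over $t>0$. ∎

## 3. Proof of Theorem A

### Proof of $(*)$

Fix nonzero $f,g\in L^2$ and a finite $\mathcal F\subset\mathcal D$. Write $a_I=a_I(f)$ and $b_I=b_I(g)$.

**Step 1: the tails.** For $x\in Q$,
$$[f]_Q\lesssim Mf(x),\qquad [f]_Q[g]_Q\lesssim M(f,g)(x).\tag{1}$$
Indeed, given $y,z$, let $k\ge0$ be least with $y,z\in2^kQ$. Then $\min\{\chi_Q(y),\chi_Q(z)\}\le2^{2-k}$. Since $\chi_Q\le1$,
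$$\chi_Q(y)^N\chi_Q(z)^N\le4^N\sum_{k\ge0}2^{-kN}\mathbf 1_{2^kQ}(y)\mathbf 1_{2^kQ}(z).$$
Integrating against $|f(y)||g(z)|$ gives
$$[f]_Q[g]_Q\lesssim\sum_{k\ge0}2^{-k(N-2n)}\langle f\rangle_{2^kQ}\langle g\rangle_{2^kQ}\lesssim M(f,g)(x).$$
The same computation with $g=1$ gives the first inequality in (1).

**Step 2: $S_Qa\lesssim[f]_Q$ on three quarters of $Q$.** If $x\in I\subset Q$, then
$$[f]_I\lesssim M(f\mathbf 1_{3Q})(x)+[f]_Q.\tag{2}$$
For $f\mathbf 1_{3Q}$ this follows from (1). For the rest of $f$, let $y\notin3Q$ and $d=d(y,Q)\ge\ell(Q)$. Then
$$|I|^{-1}\chi_I(y)^N\le\ell(I)^{N-n}d^{-N}\le\ell(Q)^{N-n}d^{-N}\le2^N|Q|^{-1}\chi_Q(y)^N,$$
which proves (2).

Let $H=\{x\in Q:M(f\mathbf 1_{3Q})(x)\le K[f]_Q\}$. Since $\|f\mathbf 1_{3Q}\|_1\lesssim|Q|[f]_Q$, the maximal theorem gives $|Q\setminus H|\le|Q|/8$ for a large constant $K$. By (2), every $I\subset Q$ that meets $H$ has $[f]_I\lesssim[f]_Q$. So (S) gives
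$$\int_H(S_Qa)^2\le\sum_{I\in\mathcal F,\ I\subset Q,\ I\cap H\ne\emptyset}a_I^2\lesssim|Q|\,[f]_Q^2 .$$
By Chebyshev's inequality, $S_Qa\le C[f]_Q$ on $H$ outside a set of measure at most $|Q|/8$.

**Step 3.** Step 2 also holds for $b$ and $g$. Thus Lemma 1 applies with $w=1$ and $\lambda_Q=C^2[f]_Q[g]_Q$. By (1),
$$\sum_{I\in\mathcal F}a_Ib_I\lesssim\int\max_{Q\in\mathcal F}\,[f]_Q[g]_Q\mathbf 1_Q\lesssim\int M(f,g).$$
Letting $\mathcal F$ increase to $\mathcal D$ proves $(*)$.

### From $(*)$ to the three conclusions

These deductions use only $(*)$, so they also apply to $T^*$ and to operators on vector fields.

**1. The sparse bound.** Put $\lambda_Q=\langle f\rangle_Q\langle g\rangle_Q$. Then
$$6^{-2n}M(f,g)\le\sup_{Q\in\mathbb D}\lambda_Q\mathbf 1_Q\le Mf\,Mg\in L^1 .$$
By monotone convergence, some finite subfamily of $\mathbb D$ gives at least half the integral of this supremum. Apply Lemma 2 to it.

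**2. Weak type.** Let $f\in L^1\cap L^2$, $t>0$ and $E=\{Mf\le t\}$. If $g$ vanishes off $E$, every cube with $\langle g\rangle_Q\neq0$ has $\langle f\rangle_Q\le t$. Hence $M(f,g)\le\min(Mf,t)\,Mg$. Also
$$\|\min(Mf,t)\|_2^2=\int_0^t2s\,|\{Mf>s\}|\,ds\lesssim t\|f\|_1 .$$
By $(*)$ and duality, $\int_E|Tf|^2\lesssim t\|f\|_1$. Therefore
$$|\{|Tf|>t\}|\le|E^c|+t^{-2}\int_E|Tf|^2\lesssim\|f\|_1/t .$$

**3. Weights.** Let $\sigma=w^{-1/(p-1)}$, so that $[w]_{A_p}=\sup_Q\langle w\rangle_Q\langle\sigma\rangle_Q^{p-1}$. Take $f,g$ bounded with compact support, and $\mathcal S$ as in conclusion 1.

Suppose $p\ge2$. Hölder's inequality gives $|Q|\le2|E_Q|\le2w(E_Q)^{1/p}\sigma(E_Q)^{1/p'}$. Since $\sigma(Q)^{2-p}\le\sigma(E_Q)^{2-p}$,
$$\langle\sigma\rangle_Q\langle w\rangle_Q|Q|\le[w]_{A_p}|Q|^{p-1}\sigma(Q)^{2-p}\le2^{p-1}[w]_{A_p}\sigma(E_Q)^{1/p}w(E_Q)^{1/p'} .$$
On $Q$ we have $\langle f\rangle_Q\le\langle\sigma\rangle_QM_\sigma(f/\sigma)$ and $\langle g\rangle_Q\le\langle w\rangle_QM_w(g/w)$. By Hölder's inequality and the disjointness of the $E_Q$,
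$$|\langle Tf,g\rangle|\lesssim[w]_{A_p}\|M_\sigma(f/\sigma)\|_{L^p(\sigma)}\|M_w(g/w)\|_{L^{p'}(w)}\lesssim[w]_{A_p}\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)} .$$
For $p<2$, exchange $(f,p,w)$ with $(g,p',\sigma)$ and use $[\sigma]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$. Duality and density complete the proof of Theorem A. ∎

**Remark.** In applications, (S) is usually derived by John–Nirenberg from the estimate $\|S_Qa(f)\|_{1,\infty}\lesssim|Q|[f]_Q$. That estimate gives Step 2 at once, so John–Nirenberg can be skipped there too.

## 4. Proof of Theorem B

By Chebyshev's inequality, $S_Q^wa\le4^{1/p}\langle S_Q^wa\rangle_{p,Q,w}$ on $Q$ outside a set of $w$-measure at most $w(Q)/4$. The same holds for $b$ and $q$. Apply Lemma 1 and then Lemma 2, with
$$\lambda_Q=4^{1/p+1/q}\langle S_Q^wa\rangle_{p,Q,w}\langle S_Q^wb\rangle_{q,Q,w}.\qquad∎$$

The weighted Hardy space estimate of [BB] follows.

**Corollary** ([BB, Proposition 17]). *Let $0<p\le1$ and let $w$ be a weight. Put*
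$$Sa=\Big(\sum_{I\in\mathcal D}\frac{a_I^2}{|I|}\mathbf 1_I\Big)^{1/2},\qquad B=\sup_{Q\in\mathcal D}w(Q)^{\frac12-\frac1p}\Big(\sum_{I\subset Q}b_I^2\frac{|I|}{w(I)}\Big)^{1/2}.$$
*Then $\sum_Ia_Ib_I\le C_{n,p}\,B\,\|Sa\|_{L^p(w)}$.*

*Proof.* It suffices to sum over a finite family. Put $a'_I=a_I(w(I)/|I|)^{1/2}$ and $b'_I=b_I(|I|/w(I))^{1/2}$. Then $S_Q^wa'\le Sa$ and $\langle S_Q^wb'\rangle_{2,Q,w}\le Bw(Q)^{1/p-1}$. Theorem B with exponents $p/2$ and $2$, together with $\|\cdot\|_{\ell^1}\le\|\cdot\|_{\ell^p}$, gives
$$\sum_Ia_Ib_I\lesssim B\Big(\sum_{Q\in\mathcal S}\langle Sa\rangle_{p/2,Q,w}^p\,w(E_Q)\Big)^{1/p}\le B\,\big\|M_w\big((Sa)^{p/2}\big)\big\|_{L^2(w)}^{2/p}\lesssim B\|Sa\|_{L^p(w)}.\qquad∎$$

## 5. Proof of Theorem C

Here it is shorter to prove $(*)$ directly than to verify (S). We use one iteration over Whitney cubes, as in [CCDO]. Deducing operator bounds from interior gradient estimates is an idea used by Shen [Sh]. Saari, Wang and Wei [SWW] use it for sparse bounds, reaching $L^1$ averages under a Dini-type assumption on $A$.

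Let $\mathcal H$ be the closure of $\nabla C_c^\infty$ in $L^2(\mathbb R^n;\mathbb C^n)$. Its elements are gradients of functions in $W^{1,2}_{\rm loc}$. By Lax–Milgram, there is a bounded operator $P:L^2\to\mathcal H$ defined by
$$\langle APF,\Phi\rangle=\langle F,\Phi\rangle\qquad(\Phi\in\mathcal H).$$
Thus $P=-\nabla L^{-1}\operatorname{div}$ and $\pi_L=-AP$. Since $A$ is bounded, it suffices to prove $(*)$ for $P$.

If $P_*$ is the corresponding operator for $A^*$, then $\langle PF,G\rangle=\langle APF,P_*G\rangle=\langle F,P_*G\rangle$. So $P^*=P_*$. As $L^*$ also satisfies (G), the next two lemmas hold for both $P$ and $P^*$.

**Lemma 3.** *If $F\in L^2$ vanishes on $2Q$, then $\|PF\|_{L^\infty(Q)}\lesssim\langle PF\rangle_{2Q}$.*

*Proof.* Write $PF=\nabla u$ with $\int_{2Q}u=0$, and let $r=\ell(Q)$. Take a real $\eta\in C_c^\infty(\operatorname{int}2Q)$ with $\eta=1$ on $\frac32Q$ and $|\nabla\eta|\lesssim1/r$. Let $\Phi\in C_c^\infty(\operatorname{int}Q;\mathbb C^n)$ have $\|\Phi\|_1=1$, and put $\psi_t=e^{-tL^*}\operatorname{div}\Phi$.

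By (G) and the identity $\psi_t=e^{-tL^*/2}\psi_{t/2}$,
$$|\psi_t(x)|+\sqrt t\,|\nabla\psi_t(x)|\lesssim t^{-(n+1)/2}e^{-c'd(x,Q)^2/t}.$$
Hence $|\psi_{r^2}|\lesssim r^{-n-1}$ everywhere, and $|\psi_t|+r|\nabla\psi_t|\lesssim r^{-n-1}$ on $\operatorname{supp}\nabla\eta$ for all $t>0$.

Since $\langle A\nabla u,\nabla(\eta\psi_t)\rangle=\langle F,\nabla(\eta\psi_t)\rangle=0$,
$$\frac d{dt}\langle\eta u,\psi_t\rangle=-\langle A\nabla(\eta u),\nabla\psi_t\rangle=\langle A\nabla u,\psi_t\nabla\eta\rangle-\langle uA\nabla\eta,\nabla\psi_t\rangle .$$
Integrate over $0<t<r^2$ and use Poincaré's inequality:
$$|\langle\nabla u,\Phi\rangle|=|\langle\eta u,\psi_0\rangle|\lesssim r^{-n}\int_{2Q}\Big(\frac{|u|}r+|\nabla u|\Big)\lesssim\langle\nabla u\rangle_{2Q}.$$
Take the supremum over $\Phi$. ∎

The next lemma replaces a source by a bounded one without changing its effect at a distance.

**Lemma 4.** *If $F\in L^2$ vanishes off $Q$, there is $\tilde F$ vanishing off $2Q$ with $\|\tilde F\|_\infty\lesssim\langle F\rangle_Q$ and $P\tilde F=PF$ a.e. off $2Q$.*

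*Proof.* Consider the subspace of $L^1(2Q;\mathbb C^n)$ formed by the restrictions of $P^*G$, where $G\in L^2$ vanishes on $2Q$. By Lemma 3 for $P^*$, the functional $v\mapsto\langle v,F\rangle$ has norm $\lesssim\langle F\rangle_Q$ on this subspace. By Hahn–Banach it is represented by some $\tilde F\in L^\infty(2Q;\mathbb C^n)$ with the same bound. Thus $\langle G,PF\rangle=\langle G,P\tilde F\rangle$ for all such $G$. ∎

**Proof of $(*)$ for $P$.** By truncation, we may assume that $F$ and $G$ are bounded with compact support. For $Q\in\mathcal D$ put
$$\Lambda(Q)=\sup\big\{|\langle Pf,g\rangle|:\ |f|\le|F|\mathbf 1_{9Q},\ |g|\le|G|\mathbf 1_Q\big\}.$$
Fix $Q$, and let $\alpha=\langle F\rangle_{9Q}$ and $\beta=\langle G\rangle_{9Q}$. If $\alpha\beta=0$, then $\Lambda(Q)=0$. Otherwise, for a large constant $K$, the open set
$$\Omega=\{M(F\mathbf 1_{9Q})>K\alpha\}\cup\{M(G\mathbf 1_{9Q})>K\beta\}$$
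has measure at most $|Q|/2$.

The maximal dyadic cubes $R$ with $9R\subset\Omega$ partition $\Omega$. By maximality, $19R\not\subset\Omega$. Write $R'\sim R$ if $2R'$ meets $2R$. In that case $\ell(R')\ge\ell(R)/2$, since otherwise $19R'\subset9R\subset\Omega$. By symmetry $\ell(R')\le2\ell(R)$, so $R'\subset9R$. Thus each $R$ has at most $18^n$ such neighbours, and the cubes $2R$ have bounded overlap.

Take $f,g$ as in the definition of $\Lambda(Q)$. Write $f=f_0+\sum_Rf_R$, where $f_R=f\mathbf 1_R$. Then $|f_0|\le K\alpha$ a.e. and $\langle f_R\rangle_R\le19^nK\alpha$. Apply Lemma 4 to each $f_R$ and put $\tilde f=f_0+\sum_R\tilde f_R$. Do the same for $g$, using $P^*$. These series converge in $L^2$, and
$$|\tilde f|\lesssim\alpha\mathbf 1_{9Q\cup\Omega},\qquad|\tilde g|\lesssim\beta\mathbf 1_{9Q\cup\Omega}.$$

The replacements do not change pairings involving $f_0$ or $g_0$, because these functions vanish on every $2R$. If $R'\not\sim R$, two uses of Lemma 4 give
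$$\langle Pf_{R'},g_R\rangle=\langle P\tilde f_{R'},g_R\rangle=\langle P\tilde f_{R'},\tilde g_R\rangle .$$
We therefore have the exact identity
$$\langle Pf,g\rangle=\langle P\tilde f,\tilde g\rangle-\sum_R\sum_{R'\sim R}\langle P\tilde f_{R'},\tilde g_R\rangle+\sum_R\Big\langle P\sum_{R'\sim R}f_{R'},\,g_R\Big\rangle .$$

By $L^2$ boundedness, the first two terms are $O(\alpha\beta|Q|)$. In the last sum, the term indexed by $R$ has modulus at most $\Lambda(R)$. It vanishes unless $R\subset Q$, since $|R|<|Q|$. Finally, $\alpha\beta\le M(F,G)$ on $Q$. Hence
$$\Lambda(Q)\le C\int_{Q\setminus\Omega}M(F,G)+\sum_{R\subset Q}\Lambda(R).$$

Iterate this inequality. The domains of integration are disjoint. After $m$ steps the remaining cubes have total measure at most $2^{-m}|Q|$, and $\Lambda(R)\lesssim\|F\|_\infty\|G\|_\infty|R|$. So the remainder tends to zero, and $\Lambda(Q)\le C\int_QM(F,G)$.

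Sum this over the $2^n$ dyadic cubes of side $2^k$ with a vertex at the origin. For large $k$ they cover $\operatorname{supp}G$, and each $9Q$ contains $\operatorname{supp}F$. This proves $(*)$, and Section 3 gives Theorem C. ∎

## 6. Two points about the statements in [BB]

Let $n=1$, $I=[0,1)$ and $J=[1,2)$. In both examples $b=a$, and all coefficients not specified are zero.

**The size condition must refer to subfamilies.** Let $\phi(x)=x^{-1/4}\mathbf 1_I(x)$, $Tf=\langle f,\phi\rangle\phi$ and $a_I(f)=|\langle f,\phi\rangle|$. The energy condition $\sum_{R\subset Q}a_R(f)^2\lesssim\|f\chi_Q^N\|_2^2$ holds because $\phi\in L^2$. For $Q\supset I$, Lebesgue differentiation gives
$$a_I(f)\le\tfrac43\|f\|_{L^\infty(I)}\le\tfrac43\sup_{R\subset Q}[f]_R .$$
So the size condition holds if its supremum runs over *all* dyadic subintervals. But $T\mathbf 1_I\notin L^4$, contradicting conclusion 3. This is why we state the condition in the form (S) used in their proof.

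**The operator bound on Hardy spaces.** Theorem 18 of [BB] infers from the Corollary that $\|Sa(Tf)\|_{L^p(w)}\le C\|Sa(f)\|_{L^p(w)}$, with $C$ independent of $w$. We do not claim this, because it fails under these hypotheses alone. With normalized Haar functions, let
$$a_I(f)=|\langle f,h_I\rangle|,\qquad a_J(f)=|\langle f,h_I+h_J\rangle|,\qquad Tf=\langle f,h_I\rangle h_I .$$
The hypotheses of Theorem A and the energy condition hold. For $f=h_I-h_J$ we have $Sa(f)=\mathbf 1_I$ and $Sa(Tf)=\mathbf 1_{I\cup J}$. The ratio of their $L^p(w)$ quasi-norms is $(1+w(J)/w(I))^{1/p}$, which is unbounded as $w$ varies.
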